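\documentclass{amsart}
\usepackage{amssymb,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\roman*)}}
\newcommand\g{\mathfrak g}\newcommand\h{\mathfrak h}\newcommand\lv{\mathfrak l}
\newcommand\ZZ{\mathbb Z}\newcommand\RR{\mathbb R}\newcommand\CC{\mathbb C}
\newcommand\w{\mathbf w}\newcommand\F{\mathcal F}\newcommand\D{\mathcal D}
\newcommand\A{\mathcal A}\newcommand\inv{^{-1}}
\DeclareMathOperator\Ind{Ind}\DeclareMathOperator\Res{Res}\DeclareMathOperator\hgt{ht}

\title[Regular faces of the tensor cone]{The regular faces of the tensor cone\\ of an arbitrary Kac-Moody Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For a symmetrizable Kac-Moody Lie algebra, Kumar and Ressayre showed that each structure constant equal to one of the Belkale-Kumar product gives a face of the tensor cone of the expected codimension. We prove the converse: these are all the faces that contain a regular point, and each is obtained once. We determine their inclusions and show that the cone is locally simplicial at its regular points. We also decompose each such face as the product of a simplicial cone and a linear image of the tensor cone of a Levi subalgebra, which gives all its subfaces, regular or not. The results, including the theorem of Kumar and Ressayre, are proved without symmetrizability and for any number of tensor factors.
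\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a generalized Cartan matrix indexed by a finite set $I$. It need not be symmetrizable or indecomposable. Choose a lattice $\h_\ZZ$, linearly independent simple coroots $\alpha_j^\vee$ spanning a direct summand of $\h_\ZZ$, and linearly independent simple roots $\alpha_j\in\h_\ZZ^*$. The rank of $\h_\ZZ$ need not be minimal, so that Levi subalgebras are included. Let $\g$ be the complex Lie algebra generated by $\h$ and the $e_j,f_j$ with the Chevalley-Serre relations, and let $W$ be its Weyl group. Fix $\varpi_j\in\h^*_\ZZ$ dual to the coroots and $x_j\in\h_{\mathbb Q}$ dual to the roots, and put $\rho=\sum\varpi_j$.

For $\lambda$ in the set $P_+$ of dominant integral weights, let $V(\lambda)$ be the maximal integrable module of highest weight $\lambda$, and $H(\lambda)$ its contragredient dual in category $\mathcal O$. Fix $r\geq2$. For $p=(\lambda_1,\dots,\lambda_r;\mu)\in P_+^{r+1}$ put
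\[
c(p)=\dim\operatorname{Hom}_\g\bigl(V(\mu),H(\lambda_1)\otimes\dots\otimes H(\lambda_r)\bigr),
\]
and put $c(p)=0$ for other $p$. If $A$ is symmetrizable, then $V(\lambda)=H(\lambda)$ is irreducible and $c(p)$ is the usual tensor product multiplicity. The \emph{tensor cone} $\Gamma=\Gamma(\g)$ is the real convex cone generated by the $p$ with $c(p)\ne0$. Its rational points form the cone studied in \cite{BrK,R3,KR}. It is usually not closed. A \emph{face} is a convex subcone $\F$ such that $p,p'\in\Gamma$ and $p+p'\in\F$ imply $p,p'\in\F$.

Put $\beta(p)=\sum_i\lambda_i-\mu$. The cone $\Gamma$ spans the space $E=E(\g)$ of those $p$ for which $\beta(p)$ lies in the real span of the roots. A \emph{wall} is a pair $d=(j,i)\in I\times\{0,\dots,r\}$. We write $\langle p,d\rangle=\lambda_i(\alpha_j^\vee)$ if $i\ge1$, and $\langle p,d\rangle=\mu(\alpha_j^\vee)$ if $i=0$. A point $p\in E$ is \emph{regular} if all these numbers are positive. The regular points form an open cone $\Omega\subset E$, and a face is \emph{regular} if it meets $\Omega$.

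Let $G$ be the Kac-Moody group and $P$ a standard parabolic subgroup. Let $L$ be its Levi subgroup, with Lie algebra $\lv$ and simple roots indexed by $\Delta(P)\subset I$. Let $W^P$ be the set of shortest representatives of $W/W_P$, and $(\varepsilon^w)_{w\in W^P}$ the Schubert basis of $H^*(G/P,\ZZ)$. For $\w=(w_1,\dots,w_r;v)\in(W^P)^{r+1}$, let $n_\w$ be the coefficient of $\varepsilon^v$ in $\varepsilon^{w_1}\cdots\varepsilon^{w_r}$. Let $\Theta=\Theta(\g)$ be the set of pairs $(P,\w)$ such that $n_\w=1$ and
\begin{equation}\label{eq:BK}
(\rho-v\inv\rho)(x_j)=\sum_i(\rho-w_i\inv\rho)(x_j)\qquad\text{for all }j\notin\Delta(P).
\end{equation}
These conditions say that $\varepsilon^v$ has coefficient one in the deformed product $\varepsilon^{w_1}\odot_0\dots\odot_0\varepsilon^{w_r}$ of \cite{BK,BrK}. Letting $\w$ act on $E$ componentwise, set
\[
I^j_\w(p)=\beta(\w\inv p)(x_j)=\sum_i\lambda_i(w_ix_j)-\mu(vx_j),
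\]
\[
E_\w=\{p\in E: I^j_\w(p)=0\ \ \forall j\notin\Delta(P)\}=\w E(\lv),\qquad \F(P,\w)=\Gamma\cap E_\w .
\]

\begin{thm}[Kumar-Ressayre \cite{KR}]\label{th:KR}
Assume that $\g$ is indecomposable and symmetrizable and that $r=2$. If $(P,\w)\in\Theta$, then $\F(P,\w)$ has codimension $\sharp(I\setminus\Delta(P))$ in $\Gamma$.
\end{thm}

In finite type more is known. Belkale and Kumar \cite{BK} showed that the pairs in $\Theta$ with $P$ maximal give a complete set of inequalities, and Ressayre \cite{R1,R2} showed that $\Theta$ parametrizes the regular faces. Both proofs rely on finite-dimensional geometric invariant theory. Brown and Kumar \cite{BrK} conjectured completeness for symmetrizable $\g$, and Ressayre \cite{R3} proved it in untwisted affine type for $r=2$. With Theorem~\ref{th:KR}, this identifies the regular facets in that case. Our main result treats all codimensions, all $\g$ and all $r$.

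\begin{thm}\label{th:main}
Let $\g$ be any Kac-Moody Lie algebra and let $r\ge2$.
\begin{enumerate}
\item Let $\w\in(W^P)^{r+1}$ be such that $I^j_\w\geq0$ on $\Gamma$ for all $j\notin\Delta(P)$; this holds whenever $n_\w\neq0$. Then the following are equivalent:
{\rm(a)} $(P,\w)\in\Theta$;
{\rm(b)} $\F(P,\w)$ has codimension $\sharp(I\setminus\Delta(P))$;
{\rm(c)} $\F(P,\w)$ is regular.
\item The map $(P,\w)\mapsto\F(P,\w)$ is a bijection from $\Theta$ onto the set of regular faces of $\Gamma$. For two pairs in $\Theta$, we have $\F(P,\w)\subset\F(P',\w')$ if and only if $P\subset P'$ and $\w'$ is the image of $\w$ in $(W/W_{P'})^{r+1}$.
\item The set $\Gamma\cap\Omega$ is closed in $\Omega$. Let $(P,\w)\in\Theta$. Near a regular point of the relative interior of $\F(P,\w)$, the cone $\Gamma$ is defined in $E$ by the linearly independent inequalities $I^j_\w\ge0$, $j\notin\Delta(P)$.
\end{enumerate}
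\end{thm}

As a by-product, membership of a regular point is decided by an explicit finite set of inequalities. Here $\hgt$ denotes the height.

\begin{coro}\label{cor:finite}
Let $p\in\Omega$ and $\epsilon=\min_{i,j}\lambda_i(\alpha_j^\vee)$. Then $p\in\Gamma$ if and only if $I^j_\w(p)\geq0$ for all $(P,\w)\in\Theta$ with $\Delta(P)=I\setminus\{j\}$ and $(r-1)\,\epsilon\,\ell(v)\le\max(0,\hgt\beta(p))$.
\end{coro}

Our second theorem gives the internal structure of the faces. Following \cite{KR}, call a wall $(j,i)$ a \emph{descent} of $(P,\w)$ if either $i\geq1$ and $w_i<s_jw_i\in W^P$, or $i=0$ and $s_jv<v$.

\begin{thm}\label{th:structure}
Let $(P,\w)\in\Theta$, let $\D$ be its set of descents, and put $\F=\F(P,\w)$ and $\F_0=\{p\in\F:\langle p,d\rangle=0\ \forall d\in\D\}$. There are integral points $p_d\in\F$, $d\in\D$, with $\langle p_d,d'\rangle=\delta_{dd'}$ for $d,d'\in\D$, such that the following holds.
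\begin{enumerate}
\item $\F=\F_0\oplus\bigoplus_d\RR_{\ge0}p_d$. Moreover, $c(p+\sum m_dp_d)=c(p)$ for integral $p\in\F_0$ and $m_d\in\ZZ_{\ge0}$. In particular $c(\sum m_dp_d)=1$.
\item The linear map $\Ind(q)=\w q-\sum_d\langle\w q,d\rangle p_d$ sends $\Gamma(\lv)$ onto $\F_0$. For integral $q\in E(\lv)$, the multiplicity $c^L(q)$ for $\lv$ satisfies $c^L(q)\leq c(\Ind q)$, with equality if $\langle\w q,d\rangle\geq0$ for all $d\in\D$.
\item The faces of $\Gamma$ contained in $\F$, regular or not, are the cones
\[
\Ind(\mathcal G)\oplus\bigoplus_{d\in\D'}\RR_{\ge0}p_d,
\]
where $\D'\subset\D$ and $\mathcal G$ is a face of $\Gamma(\lv)$ containing $\w\inv p_d$ for all $d\in\D$. Each is obtained once, and has dimension $\dim\mathcal G-\sharp\D+\sharp\D'$.
\end{enumerate}
\end{thm}

In finite type, the product decomposition and the induction map are due to Belkale \cite{Be} in type A and to Belkale and Kiers \cite{BKi} in general. The faces not described by Theorems~\ref{th:main} and~\ref{th:structure} are the proper faces lying in no regular facet. We do not know whether each of these is the intersection of $\Gamma$ with a set of walls.

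Two ideas are borrowed. Extending invariants of $L$ to rational invariants of $G$ and removing their poles is the method of \cite{R1,KR}. Induction on the rank through the boundary of the cone is the strategy of \cite{R3}. Here we control poles by unique factorization and a boundedness argument. This replaces the construction of line bundles in \cite{KR} and the ramification computations of \cite{BKR,KR}, and it uses no invariant form. For the converse, we show that the proper faces $\F(P,\w)$ fill an open and closed subset of $\Omega\cap\partial\Gamma$. A counting argument then shows that this subset meets every connected component.

\section{Invariants and the span of the cone}

\subsection{Notation}
We use the group $G$ of \cite[Chapter~VI]{Ku}, which is defined for every $A$ and acts on $V(\lambda)$ and $H(\lambda)$. Its Borel subgroup is $B=TU$, with $U$ pro-unipotent. The negative real root subgroups generate $U^-$, and $B^-=TU^-$. Let $\varphi_j:\mathrm{SL}_2\to G$ be the standard homomorphisms. We fix representatives of the elements of $W$.

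For $P=L\ltimes U_P$, the group $G$ is the disjoint union of the sets $UwP$, and also of the sets $U^-wP$, for $w\in W^P$. Put $x_P=\sum_{j\notin\Delta(P)}x_j$, and call \emph{degree} the eigenvalue of $x_P$ in a module. The group $L$ preserves the degree, and $n-1$ raises it for $n\in U_P$. Objects attached to $L$ carry a superscript~$L$.

\subsection{Forms}
We view $a\in H(\lambda)$ as the function $g\mapsto\langle v_\lambda,ga\rangle$ on $G$, where $v_\lambda\in V(\lambda)$ is the highest weight vector. It transforms by $\lambda$ under left multiplication by $B^-$. For $\lambda\in P_+^r$, the elements of $\A_\lambda=\bigotimes_iH(\lambda_i)$ thus become functions on $G^r$, which we call \emph{forms}. We have $\A_\lambda\A_{\lambda'}\subset\A_{\lambda+\lambda'}$, and right translations by $G^r$ are automorphisms of $\A=\bigoplus\A_\lambda$.

For $p=(\lambda;\mu)$, let $R_p$ be the space of $\sigma\in\A_\lambda$ such that $\sigma(gb)=\mu(b)\sigma(g)$ for all $b\in B$, acting diagonally. Its elements are the \emph{invariants of weight $p$}, and $\dim R_p=c(p)$.

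The ring $\CC[U]$ is a polynomial ring, with variables indexed by the positive roots counted with multiplicity. It is the union of the coordinate rings of the finite-dimensional quotients of $U$. For $f\in\CC[U^r]$, let $\deg_{j,i}f$ be the degree in $t$ of $f(u_1,\dots,\exp(te_j)u_i,\dots,u_r)$. Dualizing the presentation of $V(\lambda)$ by the relations $f_j^{\lambda(\alpha_j^\vee)+1}v_\lambda=0$, we see that restriction to $U^r$ gives
\begin{equation}\label{eq:A}
\A_\lambda\simeq\{f\in\CC[U^r]:\deg_{j,i}f\leq\lambda_i(\alpha_j^\vee)\ \ \forall i,j\}.
\end{equation}
Let $\delta_{j,i}$ be the form corresponding to $f=1$, with $\lambda_i=\varpi_j$ and the other components of $\lambda$ zero. For symmetrizable $\g$, the factoriality in the next lemma goes back to Kac and Peterson \cite{KP}.

\begin{lemma}\label{lem:ufd}
Every nonzero form is a product of prime forms, uniquely up to units. The factors of a nonzero invariant are invariants.
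\end{lemma}

\begin{proof}
The functions $\deg_{j,i}$ are additive on products. So \eqref{eq:A} gives unique factorization, the primes being the $\delta_{j,i}$ and the irreducible $f$ placed in an $\A_\lambda$ where all the bounds are equalities. A form is an invariant exactly when $f$ is right $U$-invariant and is an eigenvector for conjugation by $T$. These properties pass to irreducible factors, since the groups are connected and unipotent groups have no characters.
\end{proof}

A \emph{chart} is a set $U^rg$ with $g\in G^r$. Nonzero, coprime or squarefree forms restrict to nonzero, coprime or squarefree polynomials on every chart. Every prime has a zero in $G^r$. Using a chart through it, we get:
\begin{equation}\label{eq:null}
\text{if a prime $\pi$ does not divide a form $a$, then $\pi(g)=0\ne a(g)$ for some $g$.}
\end{equation}

A property holds for \emph{general} $g\in G^r$ if it holds wherever some nonzero form does not vanish. It then holds on a dense open subset of every chart. Conversely, $\prod\delta_{j,i}$ vanishes outside $(B^-U)^r$. Hence a left $(B^-)^r$-invariant property that holds on a dense open subset of $U^r$ holds for general $g$.

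\begin{lemma}\label{lem:levi}
Let $w\in W^P$, $\lambda\in P_+$ and $\xi=w\inv\lambda$. The $\lv$-submodule of $V(\lambda)$ generated by $v_\xi=w\inv v_\lambda$ is $V^L(\xi)$. Every $\zeta\in H^L(\xi)$ has a \emph{lift} $a\in H(\lambda)$, depending linearly on $\zeta$, such that
\[
a(u^-wln)=\zeta(l)\qquad(u^-\in U^-,\ l\in L,\ n\in U_P).
\]
\end{lemma}

\begin{proof}
We use the Demazure character formula, valid for every $A$ \cite[Theorem~8.2.9]{Ku}: the $B$-submodule of $V(\lambda)$ generated by $zv_\lambda$ has character $D_z(e^\lambda)$, where $D_z$ is the Demazure operator. For $z=w\inv$, its part of lowest degree is $\CC v_\xi$. For $y\in W_P$ we have $D_{yw\inv}=D_yD_{w\inv}$, and $D_y$ preserves the degree. So the $B^L$-module generated by $yv_\xi$ has character $D_y(e^\xi)$, which is the character of the corresponding submodule of $V^L(\xi)$. These submodules exhaust $V^L(\xi)$, so $V^L(\xi)\to V(\lambda)$ is injective.

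Dually, $a\mapsto(l\mapsto a(wl))$ maps the part of degree $\xi(x_P)$ of $H(\lambda)$ onto $H^L(\xi)$, and kills the other degrees. Take $a$ of that degree. Then $na-a$ has higher degree, which gives the formula.
\end{proof}

\subsection{The span}

\begin{lemma}\label{lem:span}
The cone $\Gamma$ spans $E$. Any two distinct walls are linearly independent on $E_\w$. In particular, a face spanning $E_\w$ is regular.
\end{lemma}

\begin{proof}
As in \cite{KR}, the cone contains the points $(\lambda;\sum\lambda_i)$ and $(\rho,\rho,0,\dots,0;2\rho-\alpha_j)$, the latter because of the vector $f_jv_\rho\otimes v_\rho-v_\rho\otimes f_jv_\rho$. These points span $E$. The annihilator of $E_\w$ in $\h_\RR^{r+1}$ is
\begin{equation}\label{eq:ann}
\{(w_1z,\dots,w_rz;-vz):\ \alpha_k(z)=0\ \ \forall k\in\Delta(P)\}.
\end{equation}
A linear combination of two walls has a zero component, since $r+1\geq3$. If it lies in \eqref{eq:ann}, then $z=0$ and the combination is trivial.
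\end{proof}

\section{On intersections of translated Schubert cells}

For symmetrizable $\g$ and $r=2$, the results of this section are essentially contained in \cite{R3,KR}. We give proofs valid in general.

In $X=G/P$, put $C_w=UwP/P$ and $C^w=U^-wP/P$. We recall from \cite[\S7.1]{Ku} that $X_v=\bigsqcup_{z\le v}C_z$ is a projective variety, that $X^w=\bigsqcup_{z\ge w}C^z$ is closed, and that $C_v$ meets $C^w$ only if $w\le v$. The group $U_w=U\cap wU^-w\inv$ acts simply transitively on $C_w\simeq\CC^{\ell(w)}$.

The group $U$ acts on each $X_v$ through a finite-dimensional quotient. Each argument below involves only finitely many Schubert varieties and polynomials, and is to be read in a sufficiently large such quotient.

\subsection{Counting points}

\begin{lemma}\label{lem:slice}
Let $O_w=wU^-P/P$, an open subset of $X$. The action map $U_w\times C^w\to O_w$ is bijective, and its inverse is regular on each $O_w\cap X_z$.
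\end{lemma}

\begin{proof}
Embed $X$ in $\mathbb P(V(\Lambda))$, where $\Lambda\in P_+$ has stabilizer $W_P$. Then $O_w$ is the locus where the coordinate of weight $w\Lambda$ is nonzero, and we normalize this coordinate to $1$. Surjectivity follows from $wU^-w\inv=U_w(U^-\cap wU^-w\inv)$.

Suppose that $u\inv y\in C^w$ with $u=\exp(\sum t_\gamma e_\gamma)$, where $\gamma$ runs over the positive roots with $w\inv\gamma<0$. Then the component of $u\inv y$ of weight $w\Lambda+\gamma$ vanishes. This component is $-t_\gamma e_\gamma v_{w\Lambda}$ plus a polynomial in the coordinates of $y$ and in the $t_{\gamma'}$ with $\hgt(-w\inv\gamma')<\hgt(-w\inv\gamma)$. Since $w\in W^P$, we have $e_\gamma v_{w\Lambda}\ne0$. So the $t_\gamma$ are determined recursively as polynomials in $y$.
\end{proof}

We obtain a $TU_w$-equivariant retraction $\pi_w:O_w\to C_w$. On every Schubert variety, its fiber over $wP$ is the intersection with $C^w$, with its reduced structure.

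Let $\w$ satisfy $\ell(v)=\sum\ell(w_i)$. For $g\in G^r$, put
\[
Z(g)=\{y\in X_v: g_iy\in X^{w_i}\ \ \forall i\}.
\]
A point $y\in Z(g)$ is \emph{interior} if $y\in C_v$ and $g_iy\in C^{w_i}$ for all $i$. It is \emph{transverse} if, in addition, the map $y'\mapsto(\pi_{w_i}(g_iy'))_i$ from a neighborhood of $y$ in $C_v$ to $\prod C_{w_i}$ is \'etale at $y$. Since the fibers of the $\pi_{w_i}$ are reduced, both notions are unchanged when $(g,y)$ is replaced by $(b^-gb,b\inv y)$, with $b^-\in(B^-)^r$ and $b\in B$. Using unipotent $b^-$ and $b$, any interior point can be put in the \emph{normal form}
\[
y=vP,\qquad g=g(h):=(w_1h_1v\inv,\dots,w_rh_rv\inv),\qquad h\in P^r.
\]

\begin{prop}\label{prop:count}
For general $g$, the set $Z(g)$ consists of $n_\w$ transverse points. If $n_\w\ne0$, then $Z(g)$ is nonempty for every $g$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:slice}, $C^{w}\cap C_z$ is empty or smooth of codimension $\ell(w)$ in $C_z$. Apply Kleiman's transversality theorem in each $U$-orbit $C_z$, $z\leq v$. For general $u\in U^r$, it shows that the cycle $\Sigma_u=\{(u_1y,\dots,u_ry):y\in X_v\}$ meets no product $\prod C^{z_i}$ with $\sum\ell(z_i)>m:=\ell(v)$, and that all points of $Z(u)$ are transverse.

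Let $Y(k)$ be the open subset of $Y=X_v^r$ covered by the $\prod C^{z_i}$ with $\sum\ell(z_i)\le k$. By Lemma~\ref{lem:slice}, excision and the K\"unneth formula, $H_q(Y(k),Y(k-1))=0$ for $q<2k$. So $H_{2m}(Y(m))\to H_{2m}(Y)$ is injective. Since $\Sigma_u$ is homologous in $Y$ to the diagonal, the equality
\[
[\Sigma_u]=\sum_{\sum\ell(z_i)=m}n_{(z_1,\dots,z_r;v)}\,[X_{z_1}\times\dots\times X_{z_r}]
\]
holds in $H_{2m}(Y)$, hence in $H_{2m}(Y(m))$. The set $Y\cap\prod C^{w_i}$ is closed in $Y(m)$, and $\prod\pi_{w_i}$ provides it with a Thom class. Evaluating this class on both sides gives $\sharp Z(u)=n_\w$.

In any chart, the condition $Z(g)\neq\emptyset$ is closed because $X_v$ is projective. This gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:zmt}
If $n_\w=1$ and all points of $Z(g)$ are interior, then they are transverse.
\end{lemma}

\begin{proof}
The set $Z(g)$ is projective and lies in the affine space $C_v$, so it is finite. Let $y_0\in Z(g)$. The map $(u,y)\mapsto(\pi_{w_i}(u_ig_iy))_i$ is a submersion near $(1,y_0)\in U^r\times C_v$, by equivariance of the $\pi_{w_i}$. Its fiber through $(1,y_0)$ is therefore smooth, of the same dimension as $U^r$. The projection of this fiber to $U^r$ is a finite holomorphic germ, and it is generically injective by Proposition~\ref{prop:count}. So it is a local isomorphism, which means that $y_0$ is transverse.
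\end{proof}

\subsection{The deformed product}
The next lemma is the criterion of \cite{BK} for Levi-movability. Put $N(w)=\{\theta<0:w\theta>0\}$. The sum of these roots is $w\inv\rho-\rho$.

\begin{lemma}\label{lem:movable}
Assume that $n_\w\ne0$. Then \eqref{eq:BK} holds if and only if $vP$ is transverse in $Z(g(l))$ for some $l\in L^r$. In this case the vector $(\theta(x_j))_{j\notin\Delta(P)}$ takes each value equally often on $N(v)$ and on $\bigsqcup_iN(w_i)$.
\end{lemma}

\begin{proof}
The tangent space $\mathcal T$ of $X$ at $P/P$ is a $P$-module. The subspace $\mathcal T_w$ tangent to $w\inv C_w$ has weights $N(w)$, and $\pi_w$ induces a $T$-equivariant projection $\mathrm{pr}_w:\mathcal T\to\mathcal T_w$. The point $vP$ is transverse in $Z(g(h))$ if and only if
\[
M(h):\mathcal T_v\to\textstyle\bigoplus_i\mathcal T_{w_i},\qquad\eta\mapsto(\mathrm{pr}_{w_i}(h_i\eta))_i,
\]
is invertible. By Proposition~\ref{prop:count}, this happens for some $h\in P^r$.

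Conjugate $h$ by $t^{kx_P}$, where $k>0$ and $kx_P\in\h_\ZZ$. If \eqref{eq:BK} holds, $\det M$ does not change. Letting $t\to0$, we find that $M(l)$ is invertible, where $l$ is the Levi part of $h$. Conversely, $M(l)$ commutes with $x_j$ for $j\notin\Delta(P)$. If it is invertible, the last assertion follows, and \eqref{eq:BK} is obtained by summing.
\end{proof}

Part (i) below is the multiplicative formula of Richmond \cite{Ri} and Ressayre \cite{R3}.

\begin{lemma}\label{lem:mult}
Let $P'\subset P$ and $\w'\in(W^{P'})^{r+1}$. Write $\w'=\w\mathbf y$, with $\w\in(W^P)^{r+1}$ and $\mathbf y\in(W_P\cap W^{P'})^{r+1}$.
\begin{enumerate}
\item If $\ell(v)=\sum\ell(w_i)$, then $n_{\w'}=n_\w\, n^L_{\mathbf y}$.
\item If $(P',\w')\in\Theta$, then $(P,\w)\in\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We compute in $H^*(G/B)$. For $y\in W_P$, the divided difference operator $\partial_y$ is $H^*(G/P)$-linear. It sends $\varepsilon^z$ to $\varepsilon^{zy\inv}$ if $\ell(zy\inv)=\ell(z)-\ell(y)$, and to $0$ otherwise \cite[Chapter~XI]{Ku}. Let $J^k$ be the span of the $\varepsilon^{wy}$ with $w\in W^P$, $y\in W_P$ and $\ell(w)\ge k$.

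If $y'\in W_P$ and $\ell(y')\geq\ell(y)$, then $\partial_{y'}(\varepsilon^w\varepsilon^y)=\delta_{yy'}\varepsilon^w$. Hence $\varepsilon^w\varepsilon^y\equiv\varepsilon^{wy}$ modulo $J^{\ell(w)+1}$. By triangularity, $J^k$ is the ideal generated by $H^{\geq2k}(G/P)$. Also $H^*(G/B)/J^1=H^*(L/B^L)$. Thus $\prod\varepsilon^{w_iy_i}\equiv\prod\varepsilon^{w_i}\prod\varepsilon^{y_i}$ modulo $J^{\ell(v)+1}$, and the second product on the right may be computed in $H^*(L/B^L)$. This gives the formula.

(ii) For $w\in W^P$ and $y\in W_P$, the length $\ell(w)$ is the number of $\theta\in N(wy)$ with $\theta(x_P)\ne0$. So Lemma~\ref{lem:movable} for $P'$ gives $\ell(v)=\sum\ell(w_i)$, and $n_\w=1$ by (i). Condition \eqref{eq:BK} is inherited, because $W_P$ fixes $x_j$ for $j\notin\Delta(P)$.
\end{proof}

\section{Restriction and extension of invariants}

\subsection{Restriction}
Let $\sigma\in R_p$, $\w\in(W^P)^{r+1}$, $h\in P^r$ and $j\notin\Delta(P)$. For $k>0$ with $kx_j\in\h_\ZZ$, we have
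\[
\sigma\bigl(g(t^{kx_j}ht^{-kx_j})\bigr)=t^{kI^j_\w(p)}\sigma(g(h)),
\]
and the left side is a polynomial in $t$. Writing $l$ for the Levi part of $h$, we deduce that
\begin{equation}\label{eq:HM}
\begin{gathered}
\sigma(g(h))\neq0\ \Rightarrow\ I^j_\w(p)\geq0,\qquad\quad
\sigma(g(l))\neq0\ \Rightarrow\ p\in E_\w,\\
p\in E_\w\ \Rightarrow\ \sigma(g(h))=\sigma(g(l)).
\end{gathered}
\end{equation}
The function $\Res\sigma:l\mapsto\sigma(g(l))$ belongs to $R^L_{\w\inv p}$.

Assume that $n_\w\ne0$. Then a general $g$ can be put in normal form. So \eqref{eq:HM} gives the inequalities $I^j_\w\geq0$ on $\Gamma$, as in \cite{BrK}, and $\F(P,\w)$ is a face. It also shows that $\Res$ is injective on $R_p$ for $p\in E_\w$.

\begin{lemma}\label{lem:interior}
Let $n_\w\neq0$, $p\in E_\w$, $\sigma\in R_p$ and $\sigma(g)\ne0$. Assume that $\langle p,d\rangle=0$ for at most one wall $d$, and for no descent. Then all points of $Z(g)$ are interior.
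\end{lemma}

\begin{proof}
Let $y\in Z(g)$. Then $y\in C_{v'}$ and $g_iy\in C^{w_i'}$ for some $v'\leq v$ and $w'_i\geq w_i$. By \eqref{eq:HM} for $\w'$, we have $\sum_{j\notin\Delta(P)}I^j_{\w'}(p)\geq0$.

Join $w_i$ to $w_i'$, and $v$ to $v'$, by chains of Bruhat covers in $W^P$. As we move from $\w$ to $\w'$, a cover $z<s_\gamma z$ decreases the sum by $(z\inv\gamma)(x_P)>0$ times $\lambda_i(\gamma^\vee)$ or $\mu(\gamma^\vee)$. The sum starts at $0$, so all these pairings vanish. If $\w'\neq\w$, the first root $\gamma$ of a nontrivial chain is therefore simple and defines a descent on which $p$ vanishes. This is excluded.
\end{proof}

\subsection{Extension}
\emph{In the rest of this section we assume that $n_\w=1$.} Let $\zeta\in R^L_q$, with $q=(\xi;\nu)$. For an interior point $y\in Z(g)$, write $y=uvP$ with $u\in U$ and $g_iuv\in U^-w_il_iU_P$ with $l_i\in L$. Put
\[
\hat\zeta(g,y)=\zeta(l_1,\dots,l_r).
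\]
To see that this is well defined, choose $\lambda'\in P_+^r$ such that all the $w_i\xi_i+\lambda_i'$ are dominant. Choose $\zeta'\in\bigotimes H^L(w_i\inv\lambda_i')$ with $\zeta'(l)\ne0$, and lift $\zeta\zeta'$ and $\zeta'$ to forms $a$ and $a'$ by Lemma~\ref{lem:levi}. Then
\begin{equation}\label{eq:ratio}
\hat\zeta(g,uvP)=a(guv)/a'(guv)
\end{equation}
at every interior point where the denominator is nonzero, including the given one. So the choice of the $l_i$ is irrelevant. Changing $u$ multiplies all the $l_i$ on the right by one element of $U^L$, which does not affect $\zeta$.

For general $g$, the set $Z(g)$ is a single interior point, and we write $\hat\zeta(g)$. This function transforms under $(B^-)^r\times B$ like an invariant of weight $\w q$. The map $\zeta\mapsto\hat\zeta$ is linear and multiplicative. By \eqref{eq:HM}, it sends $\Res\sigma$ to $\sigma$ when the weight of $\sigma$ lies in $E_\w$.

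This map is also injective. Indeed, take $g(h)$ in normal form and general. For general $l'\in(U^L)^r$, the point $g(l'h)$, which lies in the chart $U^rg(h)$, is still general. The value of $\hat\zeta$ there is $\zeta(l'l)$, which is nonzero if $\zeta\ne0$.

\begin{prop}\label{prop:ext}
Let $0\ne\zeta\in R_q^L$.
\begin{enumerate}
\item We have $\hat\zeta=\sigma/\tau$ for coprime invariants $\sigma,\tau$ whose weights differ by $\w q$.
\item If $Z(g)$ contains a transverse point, then $\tau(g)\ne0$.
\item If $\w q$ is dominant, then $\hat\zeta\in R_{\w q}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The unique point of $Z(u)$ is a rational function of $u\in U^r$. By \eqref{eq:ratio}, so is $\hat\zeta(u)$. Its numerator and denominator are $U$-invariant $T$-eigenvectors, as in Lemma~\ref{lem:ufd}. Place them in spaces $\A_\lambda$ whose indices differ by $(w_i\xi_i)_i$, and cancel common factors.

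(ii) By the implicit function theorem, the transverse point extends to an interior point of $Z(ug)$ depending continuously on $u\in U^r$ near $1$. By \eqref{eq:ratio}, $\sigma/\tau$ is bounded near $g$ in this chart. As $\sigma$ and $\tau$ restrict to coprime polynomials, $\tau(g)\neq0$.

(iii) Write $\w q=(\lambda;\mu)$. View $V^L(\nu)$ inside $V(\mu)$ by Lemma~\ref{lem:levi}, with $v_\nu=v\inv v_\mu$. Let $\Phi:V^L(\nu)\to\A_\lambda$ be the $\lv$-homomorphism $v_\nu\mapsto\zeta$ followed by the lift. For a reduced word $v=s_{j_1}\cdots s_{j_m}$, put $K=\varphi_{j_1}(\mathrm{SU}_2)\cdots\varphi_{j_m}(\mathrm{SU}_2)$. Then $X_v=KP/P$.

Let $y=uvP$ and $l_i$ be as in the definition of $\hat\zeta$. Write $y=kP$ with $k\in K$, so that $k\in uvl_0U_P$ for some $l_0\in L$. Then $g_ik\in U^-w_il_il_0U_P$, whence
\[
\hat\zeta(g)=(l_0\inv\zeta)(l_1l_0,\dots,l_rl_0)=\bigl(k\cdot\Phi(l_0\inv v_\nu)\bigr)(g).
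\]
Now $l_0\inv v_\nu$ is the component of degree $\nu(x_P)$ of $k\inv v_\mu$. By compactness of $\mathrm{SU}_2$, it lies in a bounded subset of a finite-dimensional space independent of $g$. The same is then true of $k\cdot\Phi(l_0\inv v_\nu)$. So there are $a_1,\dots,a_N\in\A_\lambda$ with $|\hat\zeta(g)|\leq\sum_m|a_m(g)|$ for general $g$.

On $U^r$, the rational function $\hat\zeta$ is therefore locally bounded, hence a polynomial. The same inequality gives the degree bounds in \eqref{eq:A}.
\end{proof}

Thus $\Res$ is bijective on $R_p$ for dominant $p\in E_\w$. This is the reduction rule of \cite{Ro} in finite type, and of \cite{R3} for symmetrizable $\g$ and $r=2$. Every point of $\Gamma(\lv)$ lies in a rational polyhedral subcone, so
\begin{equation}\label{eq:red}
\F(P,\w)=\{p\in E_\w\text{ dominant}:\ \w\inv p\in\Gamma(\lv)\}.
\end{equation}

\begin{prop}\label{prop:dim}
Assume that $n_\w=1$. If $(P,\w)\in\Theta$, then the invariants $\sigma,\tau$ of Proposition~\ref{prop:ext} have their weights in $\F(P,\w)$, and this face spans $E_\w$. Conversely, if $\F(P,\w)$ is regular, then $(P,\w)\in\Theta$.
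\end{prop}

\begin{proof}
Let $(P,\w)\in\Theta$. By Lemma~\ref{lem:movable} and Proposition~\ref{prop:ext}(ii), $\tau(g(l))\neq0$ for some $l\in L^r$. By \eqref{eq:HM} the weight of $\tau$ lies in $E_\w$, and then so does that of $\sigma$. Hence the span of $\F(P,\w)$ contains $\w\Gamma(\lv)$, which spans $E_\w$ by Lemma~\ref{lem:span}.

Conversely, a regular face contains the weight of a nonzero invariant $\sigma$ of regular weight. As $\Res\sigma\ne0$, we have $\sigma(g(l))\neq0$ for some $l$. By Lemmas~\ref{lem:interior} and~\ref{lem:zmt}, $vP$ is transverse in $Z(g(l))$. Lemma~\ref{lem:movable} gives \eqref{eq:BK}.
\end{proof}

\section{Proof of Theorem~\ref{th:structure}}

Fix $(P,\w)\in\Theta$. Let $R_\F$ be the set of nonzero invariants with weight in $\F$. Since $\F$ is a face, $R_\F$ is closed under taking products and factors. By Proposition~\ref{prop:dim} and Lemma~\ref{lem:span}, $\F$ spans $E_\w$ and is regular.

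\subsection{The prime attached to a descent}

\begin{lemma}\label{lem:theta}
For $d\in\D$ there is, up to units, exactly one prime $\theta_d\in R_\F$ whose weight $p_d$ satisfies $\langle p_d,d\rangle>0$. We have $\langle p_d,d'\rangle=\delta_{dd'}$ for $d,d'\in\D$.
\end{lemma}

\begin{proof}
Let $d=(j,i)$, $\sigma\in R_p$ and $g\in G^r$. For $m\in\mathrm{SL}_2$ put
\[
\sigma_g(m)=\sigma(g_1,\dots,\varphi_j(m)g_i,\dots,g_r)\ \text{ if }i\geq1,\qquad\sigma_g(m)=\sigma(g\varphi_j(m))\ \text{ if }i=0.
\]
This is a homogeneous polynomial of degree $\langle p,d\rangle$ in the first row, respectively the first column, of $m$.

\emph{If $\sigma\in R_\F$ and $g$ is general, then $\sigma_g$ is a multiple of a power of a linear form.} Putting $g$ in normal form changes $\sigma_g$ by a linear substitution, so we may take $g=g(h)$. If $i\geq1$, the descent condition says that $w_i\inv\exp(te_j)w_i\in U_P$. If $i=0$, it says that $v\inv\exp(tf_j)v\in U_P$. By \eqref{eq:HM}, $\sigma_g$ is constant on this one-parameter subgroup. So it is a multiple of a power of $m_{11}$.

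\emph{If $\sigma$ is squarefree and $u\in U^r$ is general, then $\sigma_u$ is squarefree.} Suppose that $i\geq1$. We can write $\CC[U^r]=S[t]$, with $S$ a polynomial ring, so that left multiplication of $u_i$ by $\exp(\CC e_j)$ translates $t$ and fixes $S$. A squarefree element of $S[t]$ has simple roots for general values of the other variables. The multiplicity of the root $t=\infty$ is the exponent of $\delta_{j,i}$ in $\sigma$, which is at most one. For $i=0$, apply the same argument to the polynomial $u\mapsto\sigma(us_j)$ and to right multiplication by $\exp(\CC e_j)$. The value at $t=\infty$ is then $\sigma(u)\neq0$.

It follows that the weight $p$ of any product of distinct primes of $R_\F$ satisfies $\langle p,d\rangle\leq1$. As $\F$ is regular, $\theta_d$ exists, is unique, and has $\langle p_d,d\rangle=1$. If $\langle p_d,d'\rangle>0$ for another descent $d'$, then $\theta_d=\theta_{d'}$ up to a unit. The walls $d$ and $d'$ would then agree on $\F$, contrary to Lemma~\ref{lem:span}.
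\end{proof}

Thus $\theta_d$ divides an element of $R_\F$ of weight $p$ exactly $\langle p,d\rangle$ times. For integral $p\in E_\w$ with $\langle p,d\rangle\geq0$ for all $d\in\D$, this gives
\begin{equation}\label{eq:poly}
R_p=\prod_{d\in\D}\theta_d^{\langle p,d\rangle}\cdot R_{p-\sum_d\langle p,d\rangle p_d}.
\end{equation}
Part (i) of the theorem follows.

\subsection{The poles of an extension}

\begin{lemma}\label{lem:poles}
Let $\hat\zeta=\sigma/\tau$ be as in Proposition~\ref{prop:ext}. Every prime factor $\pi$ of $\tau$ is one of the $\theta_d$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:dim}, $\pi\in R_\F$. Let $\mathcal S$ be the semigroup of weights of the elements of $R_\F$ not divisible by $\pi$. Suppose that $\sigma'\in R_\F$ has regular weight. For large $N$, Proposition~\ref{prop:ext}(iii) applies to $\zeta(\Res\sigma')^N$, so $\tau$ divides $\sigma\sigma'^N$ and $\pi$ divides $\sigma'$. Hence $\mathcal S$ has no regular point. Being a semigroup, it lies in one wall $d$.

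The face $\F$ is generated by $\mathcal S$ and the weight of $\pi$. So this weight is positive on $d$, and $\mathcal S$ spans the hyperplane cut out by $d$ in $E_\w$. By Lemma~\ref{lem:span}, no other wall contains $\mathcal S$. Hence some $\sigma''\in R_\F$ not divisible by $\pi$ has a weight that is positive on all other walls.

By \eqref{eq:null}, choose $g$ with $\pi(g)=0\neq\sigma''(g)$. If $d\notin\D$, then $Z(g)$ contains a transverse point, by Proposition~\ref{prop:count} and Lemmas~\ref{lem:interior} and~\ref{lem:zmt}. This gives $\tau(g)\ne0$, a contradiction. So $d\in\D$ and $\pi=\theta_d$.
\end{proof}

\subsection{Conclusion of the proof}
By Lemma~\ref{lem:poles}, $\zeta\mapsto\hat\zeta\prod_d\theta_d^{-\langle\w q,d\rangle}$ is a linear injection of $R^L_q$ into $R_{\Ind q}$. So $c^L(q)\leq c(\Ind q)$ and $\Ind(\Gamma(\lv))\subset\F_0$. Conversely, $p\in\F_0$ is the image of $\w\inv p\in\Gamma(\lv)$. If all $\langle\w q,d\rangle$ are nonnegative, then $c(\Ind q)=c(\w q)\leq c^L(q)$, by \eqref{eq:poly} and the injectivity of $\Res$. This proves (ii).

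By (i), it suffices to prove (iii) for the faces of $\F_0$. The kernel of $\Ind$ has the basis $q_d=\w\inv p_d\in\Gamma(\lv)$. The preimage in $\Gamma(\lv)$ of a face of $\F_0$ is a face containing the $q_d$. Conversely, let $\mathcal G$ be a face containing the $q_d$, and let $q\in\Gamma(\lv)$ satisfy $\Ind q\in\Ind\mathcal G$. Then $q+N\sum q_d\in\mathcal G$ for large $N$, so $q\in\mathcal G$. Hence $\mathcal G$ is the preimage of $\Ind\mathcal G$, which is therefore a face of $\F_0$, of dimension $\dim\mathcal G-\sharp\D$.\qed

\section{Proof of Theorem~\ref{th:main}}

\subsection{The cone near a face}

\begin{lemma}\label{lem:local}
Let $(P,\w)\in\Theta$.
\begin{enumerate}
\item Near a point of the relative interior of $\F(P,\w)$, the cone $\Gamma$ is defined in $E$ by the inequalities $I^j_\w\geq0$, $j\notin\Delta(P)$.
\item If $p\in\F(P,\w)$ and $\lambda_i(\alpha_j^\vee)\geq\epsilon>0$ for all $i,j$, then
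\[
(r-1)\,\epsilon\,\ell(v)\leq\hgt\beta(p).
\]
\item Let $\w'\in(W^{P'})^{r+1}$. Suppose that the $I^k_{\w'}$, $k\notin\Delta(P')$, are nonnegative on $\Gamma$ and vanish on $\F(P,\w)$. Then $P\subset P'$ and $\w'$ is the image of $\w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $j\notin\Delta(P)$, apply Lemma~\ref{lem:mult}(ii) and Proposition~\ref{prop:dim} to the parabolic subgroup with simple roots $\Delta(P)\cup\{j\}$. We get $q_j\in\Gamma$ with $I^k_\w(q_j)=\delta_{jk}$ for $k\notin\Delta(P)$. If $p'$ is near the given point, then $p'-\sum_jI^j_\w(p')q_j$ is a nearby point of $E_\w$, so it lies in $\F(P,\w)$. Hence $p'\in\Gamma$ as soon as all $I^j_\w(p')\geq0$.

(ii) By \eqref{eq:red}, $\beta'=\beta(\w\inv p)$ is a nonnegative combination of simple roots of $L$. Since $v\in W^P$, we get $\hgt(v\beta')\geq0$. With $z_i=vw_i\inv$, we have
\[
\beta(p)=\sum_i(\lambda_i-z_i\lambda_i)+v\beta'.
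\]
Finally, $\hgt(\lambda_i-z_i\lambda_i)\geq\epsilon\,\ell(z_i)\geq\epsilon(\ell(v)-\ell(w_i))$, and $\sum\ell(w_i)=\ell(v)$.

(iii) The form $I^k_{\w'}$ vanishes on $E_\w$. By \eqref{eq:ann}, $w_i'x_k=w_iz$ and $v'x_k=vz$ for some $z$ killed by the roots of $L$. On $E$ we then have $I^k_{\w'}=\sum_j\alpha_j(z)I^j_\w$. Evaluating at the $q_j$ shows that $z$ is dominant. Being conjugate to $x_k$, it equals $x_k$. So $k\notin\Delta(P)$, and all components of $\w\inv\w'$ fix $x_k$. This holds for every $k\notin\Delta(P')$, so these components lie in $W_{P'}$.
\end{proof}

\subsection{A direction at infinity}

\begin{lemma}\label{lem:infinity}
Assume that $\g$ is not of finite type and that $I\setminus\{k\}$ is of finite type. Let $\beta$ be the element of the span of the roots with $\beta(x_k)=1$ and $\beta(\alpha_j^\vee)=0$ for $j\neq k$. If a linear form $\phi$ on $E$ is nonnegative on $\Gamma$, then $\phi(0,\dots,0;-\beta)\geq0$.
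\end{lemma}

\begin{proof}
Put $y(\gamma)=\phi(0,\dots,0;-\gamma)$ and $C=\phi(\rho,\rho,0,\dots,0;2\rho)$. Suppose that $y(\beta)<0$. Let $\Delta(P)=I\setminus\{k\}$, and count roots with multiplicity.

The part of $\g$ of positive degree is generated by its part of degree one, which is finite-dimensional. So each degree contains finitely many roots, and the vectors $\alpha/\alpha(x_k)$, for $\alpha(x_k)>0$, are bounded. Their average over each degree is $W_P$-invariant, hence equal to $\beta$. Put $x=x_k+\eta\sum_{j\neq k}x_j$, with $0<\eta\le1$ so small that
\[
\left|\frac{y(\alpha)}{\alpha(x)}-\frac{y(\alpha)}{\alpha(x_k)}\right|\leq\frac{|y(\beta)|}2\qquad\text{whenever }\alpha(x_k)>0 .
\]
Let $S$ be the family of positive roots of degree at most $D$. As $D\to\infty$, we have $\sharp S\to\infty$ and
\begin{equation}\label{eq:moments}
\sum_{\alpha\in S}\frac{y(\alpha)}{\alpha(x)}\leq\frac{y(\beta)}2\,\sharp S+O(1),\qquad
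\sum_{\alpha\in S}\frac{y(\alpha)^2}{\alpha(x)^2}=O(\sharp S).
\end{equation}

Let $U_S$ be the quotient of $U$ by the root spaces of degree greater than $D$. Let $K(\gamma)$ be the dimension of the part of weight $\gamma$ of the polynomial ring $\CC[U_S]$. Fix $m\geq1$. The $m$-th powers of the left and right derivatives along $e_j$ lower the weight by $m\alpha_j$. If $K(\gamma)>2\sum_jK(\gamma-m\alpha_j)$, then some $f\neq0$ of weight $\gamma$ is killed by all of them. By \eqref{eq:A}, $f(u_1u_2\inv)$ is then an invariant of weight $(m\rho,m\rho,0,\dots,0;2m\rho-\gamma)$. Therefore
\begin{equation}\label{eq:K}
y(\gamma)<-Cm\quad\Longrightarrow\quad K(\gamma)\leq2\sum_jK(\gamma-m\alpha_j).
\end{equation}

Put $a=\eta\inv\log(4\,\sharp I)$ and $t=a/m$. Choose $\gamma$ at random, with probability proportional to $K(\gamma)e^{-t\gamma(x)}$. By \eqref{eq:K},
\[
\operatorname{Prob}\bigl(t\,y(\gamma)<-Ca\bigr)\leq2\sum_je^{-a\alpha_j(x)}\leq\tfrac12 .
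\]
On the other hand, $\gamma=\sum_{\alpha\in S}m_\alpha\alpha$, where the $m_\alpha$ are independent geometric variables of ratio $e^{-t\alpha(x)}$. As $m\to\infty$, the mean and the variance of $t\,y(\gamma)$ tend to the two sums in \eqref{eq:moments}. The constant $Ca$ depends on neither $D$ nor $m$. Taking first $D$ and then $m$ large, Chebyshev's inequality makes the probability above as close to $1$ as we wish. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:connect}
Let $\phi$ be a linear form on $E$ that is nonnegative on $\Gamma$ and negative somewhere on $\Omega$. Then there are $q\in\overline\Omega$, $j\in I$ and $(P,\w)\in\Theta$ with $\Delta(P)=I\setminus\{j\}$, such that $\phi(q)<0$ and $I^j_\w(q)\leq0$.
\end{lemma}

\begin{proof}
Suppose not. Taking $\w=(1,\dots,1;1)$, we see that every $q\in\overline\Omega$ with $\phi(q)<0$ satisfies $\beta(q)(x_j)>0$ for all $j$. Consider the polyhedral cone
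\[
\mathcal C=\{q\in\overline\Omega:\beta(q)(x_j)\geq0\ \ \forall j\}.
\]
Its lineality space $N$ consists of the points $(\lambda;\sum\lambda_i)$ with all $\lambda_i$ fixed by $W$. It lies in $\Gamma$, so $\phi$ vanishes on it. Hence $\phi(q)<0$ for some $q$ spanning an extremal ray of $\mathcal C/N$, and all coefficients of $\beta=\beta(q)$ are positive.

The cone $\mathcal C/N$ is a product over the connected components of $I$, so $I$ is connected. Its ambient space has dimension $(r+1)\sharp I$, which is the number of walls, and only walls can be active at $q$. So at most one of the numbers $\langle q,d\rangle$ is nonzero. We now use the classification of indecomposable matrices in \cite[Theorem~4.3]{Ka}.

Suppose first that all $\lambda_i(\alpha_j^\vee)$ vanish. Then there is $k$ with $\beta(\alpha_k^\vee)\leq0$ and $\beta(\alpha_j^\vee)=0$ for $j\neq k$. So $\g$ is not of finite type. The part of $\beta$ supported on a component of $I\setminus\{k\}$ is nonnegative on the coroots of that component, and positive on one of them. So $I\setminus\{k\}$ is of finite type. As $q\equiv(0,\dots,0;-\beta)$ modulo $N$, Lemma~\ref{lem:infinity} gives $\phi(q)\geq0$, a contradiction.

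Otherwise $\lambda_i(\alpha_k^\vee)>0$ for one pair $(k,i)$, and the other components of $q$ are fixed by $W$. Then $\beta$ is nonnegative on all coroots and positive on $\alpha_k^\vee$, so $\g$ is of finite type. Let $w_\circ$ be the longest element of $W$ and take any $j$. Let $w_i=v$ represent $w_\circ W_P$, and let the other components of $\w$ be $1$. Then $(P,\w)\in\Theta$ and $I^j_\w(q)=(w_\circ\beta)(x_j)<0$, again a contradiction.
\end{proof}

\subsection{The regular part of the boundary}
Let $\partial$ be the intersection of $\Omega$ with the boundary of $\Gamma$ in $E$. Let $\Sigma\subset\partial$ be the union of the sets $\F(P,\w)\cap\Omega$ for $(P,\w)\in\Theta$ with $P\ne G$.

\begin{prop}\label{prop:boundary}
We have $\partial=\Sigma$. Every point of $\Sigma$ lies in the relative interior of $\F(P,\w)$ for some $(P,\w)\in\Theta$.
\end{prop}

\begin{proof}
The first assertion implies that $\Gamma\cap\Omega$ is closed in $\Omega$. We argue by induction on $\sharp I$. If $I=\emptyset$, then $\Gamma=E$ and there is nothing to prove.

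\emph{Step 1: $\Sigma$ is closed in $\Omega$.} If $p\in E_\w$ is regular, then $\w\inv p$ is regular for $\lv$. By \eqref{eq:red} and the induction hypothesis, each $\F(P,\w)\cap\Omega$ with $P\neq G$ is closed in $\Omega$. By Lemma~\ref{lem:local}(ii), a compact subset of $\Omega$ meets only finitely many of them.

\emph{Step 2: the second assertion.} Let $p\in\Sigma$, and choose $(P,\w)\in\Theta$ with $p\in\F(P,\w)$ and $P$ minimal. Suppose that $\w\inv p$ lies on the boundary of $\Gamma(\lv)$ in $E(\lv)$. By induction, it lies on the face attached to some $(P'\cap L,\mathbf y)\in\Theta(\lv)$ with $P'\subsetneq P$. Lemma~\ref{lem:mult}(i) gives $n_{\w\mathbf y}=1$. The face $\F(P',\w\mathbf y)$ contains the regular point $p$, so $(P',\w\mathbf y)\in\Theta$ by Proposition~\ref{prop:dim}. This contradicts minimality. Hence $\w\inv p$ is interior to $\Gamma(\lv)$, and \eqref{eq:red} shows that $p$ is in the relative interior of $\F(P,\w)$.

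\emph{Step 3: $\Sigma$ is open in $\partial$.} Take $p$ and $(P,\w)$ as in Step~2. By Lemma~\ref{lem:local}(i), a point of $\partial$ near $p$ belongs to $\Gamma$ and satisfies $I^j_\w=0$ for some $j\notin\Delta(P)$. By Lemma~\ref{lem:mult}(ii), it lies in $\Sigma$.

\emph{Step 4: every $p\in\partial$ is joined to $\Sigma$ by a path in $\partial$.} Choose a nonzero linear form $\phi$ on $E$ that is nonnegative on $\Gamma$ and vanishes at $p$. It takes negative values on the open set $\Omega$. Let $q$, $j$ and $(P,\w)$ be given by Lemma~\ref{lem:connect}, and let $p'$ be a regular point of $\F(P,\w)$. Adding a small multiple of $p'$ to $q$, we may assume that $q\in\Omega$.

We have $\phi\leq0$ on the segment $[p,q]$ and $I^j_\w\leq0$ on $[q,p']$. So this broken line lies in $\Omega$ and avoids the interior of $\Gamma$. Project it radially onto the boundary of $\Gamma$ from a fixed interior point of $\Gamma$. This projection is continuous and fixes $p$ and $p'$. Its values lie in $\Omega$, because $\Omega$ is convex and contains the interior of $\Gamma$. We obtain the required path.

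Steps 1, 3 and 4 give $\partial=\Sigma$.
\end{proof}

\subsection{Conclusion of the proof}
A regular face has a regular point $p$ in its relative interior. By Proposition~\ref{prop:boundary}, $p$ also lies in the relative interior of some $\F(P,\w)$ with $(P,\w)\in\Theta$, where $P=G$ if $p$ is interior to $\Gamma$. Two faces whose relative interiors meet are equal. So the map in (ii) reaches every regular face, and its values are regular by Proposition~\ref{prop:dim} and Lemma~\ref{lem:span}.

Lemma~\ref{lem:local}(iii) gives injectivity and the necessity of the condition for inclusion. The condition is sufficient because it implies $I^k_{\w'}=I^k_\w$ for $k\notin\Delta(P')$. This proves (ii). Part (iii) follows from Proposition~\ref{prop:boundary} and Lemma~\ref{lem:local}(i).

In (i), Proposition~\ref{prop:dim} gives (a)$\Rightarrow$(b), and Lemma~\ref{lem:span} gives (b)$\Rightarrow$(c). Assume (c). By (ii), $\F(P,\w)=\F(P_1,\w_1)$ for some $(P_1,\w_1)\in\Theta$. By Lemma~\ref{lem:local}(iii), $P_1\subset P$ and $\w$ is the image of $\w_1$. So $(P,\w)\in\Theta$ by Lemma~\ref{lem:mult}(ii).\qed

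\begin{proof}[Proof of Corollary~\ref{cor:finite}]
The inequalities are necessary. Assume that they hold. Those with $v=1$ show that $\beta(p)$ has nonnegative coefficients. The points $p(t)=(\lambda;\sum\lambda_i-t\beta(p))$, $0\leq t\leq1$, are regular, with $p(0)\in\Gamma$ and $p(1)=p$. By Theorem~\ref{th:main}(iii), there is a largest $t_0$ with $p(t_0)\in\Gamma$.

Suppose that $t_0<1$. By Theorem~\ref{th:main} and Lemma~\ref{lem:mult}(ii), there is $(P,\w)\in\Theta$ with $\Delta(P)=I\setminus\{j\}$ such that $I^j_\w(p(t))$ vanishes at $t_0$ and is negative for $t>t_0$. Lemma~\ref{lem:local}(ii) gives $(r-1)\epsilon\,\ell(v)\leq t_0\hgt\beta(p)$. So $p$ violates one of the listed inequalities, a contradiction.
\end{proof}

\end{document}
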